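\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title[Strong shortcuts and finiteness properties]{Strong shortcuts, finiteness properties, \\ and essential spheres in asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a group that has a strongly shortcut Cayley graph but is not of type $FP_3$. It is the Bestvina--Brady group of a finely subdivided icosahedron. The asymptotic cones of this Cayley graph contain no isometrically embedded circles, yet each contains an essential $2$-sphere. A finite extension of the group is strongly shortcut and has infinitely many conjugacy classes of finite subgroups.
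\end{abstract}

\maketitle

\section{Introduction}

A geodesic metric space $X$ is \emph{strongly shortcut} if there is an $\varepsilon>0$ such that, for all sufficiently large $\ell$, every $1$-Lipschitz map from a circle of length $\ell$ to $X$ takes some pair of antipodal points to points at distance at most $(1-\varepsilon)\ell/2$. A finitely generated group is \emph{strongly shortcut} if one of its Cayley graphs is. These notions are due to Hoda \cite{Hod22,Hod24}. He proved that $X$ is strongly shortcut precisely when none of its asymptotic cones contains an isometrically embedded circle \cite[Theorem~A]{Hod24}, and that a group acting properly and cocompactly by isometries on a proper strongly shortcut space is strongly shortcut \cite[Theorem~C]{Hod24}.

The property was put forward as a feature common to many theories of nonpositive curvature. It holds for hyperbolic, $\CAT(0)$, systolic, Helly and hierarchically hyperbolic groups, and for Heisenberg groups; see \cite{Hod22,HHP23,Hod24} and the list in \cite[Section~1]{CHW25}. It implies that a group is finitely presented and has a polynomial isoperimetric function \cite{Hod22}, and that its asymptotic cones are simply connected \cite{Pap96,Hod24}. In the examples just listed more is true. Their asymptotic cones are contractible, which by a theorem of Riley \cite{Ril03} forces them to be of type $F_\infty$: they have classifying spaces with finitely many cells in each dimension. The same holds for all asymptotically $\CAT(0)$ groups \cite{Kar11}. It is natural to ask whether strong shortcuts alone account for this.

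We show that they do not. For a finite flag complex $L$, let $A_L$ be the right-angled Artin group generated by the vertices of $L$, with adjacent vertices commuting. Let $BB_L$ be the kernel of the map $A_L\to\Z$ sending every vertex to $1$. Bestvina and Brady \cite{BB97} proved that $BB_L$ is finitely presented if and only if $L$ is simply connected, and is of type $FP_n$ if and only if $L$ is $(n-1)$-acyclic.

\begin{thm}\label{main}
There is a strongly shortcut group that is not of type $FP_3$. Indeed, for infinitely many regular subdivisions $L$ of the icosahedral $2$-sphere, $G=BB_L$ has a strongly shortcut Cayley graph.
\end{thm}

So Hoda's theorem that strongly shortcut groups are of type $F_2$ is best possible, even for torsion-free groups of finite cohomological dimension. To our knowledge, no strongly shortcut group was previously known to fail to be of type $F_\infty$, or to have a non-contractible asymptotic cone.

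Earlier work compared the metric and the topological triviality of asymptotic cones in the other direction. Cashen, Hoda and Woodhouse \cite{CHW25} found groups whose cones are simply connected but contain isometrically embedded circles. Hoda and Riley \cite{HR24} then found such circles in the contractible cones of $F_2\times F_2$, for a suitable generating set. Our example shows that the two conditions are independent.

\begin{cor}\label{cones}
Every asymptotic cone of the Cayley graph in Theorem~\ref{main} is simply connected, contains no isometrically embedded circle, and has nontrivial second homotopy group.
\end{cor}

Another familiar consequence of nonpositive curvature fails as well. Here we combine our construction with one of Leary and Nucinkis \cite{LN03}.

\begin{cor}\label{torsion}
There is a strongly shortcut group $G\rtimes\Sym(3)$ that has infinitely many conjugacy classes of subgroups isomorphic to $\Sym(3)$.
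\end{cor}

The group $G$ acts on a $2$-complex $Y$ that contains copies of $L$ at every scale, so the shape given to $L$ matters. A sphere with a fixed-point-free isometric involution always contains an isometrically embedded circle, as one sees by minimising the displacement. We therefore make $L$ approximate a smoothed double of a triangle. (That some Riemannian spheres contain no such circles is known; see \cite{Ho08,Ade16}.) The complex $Y$ has positive curvature at every vertex, and there is no bound on the total amount of it in a disc diagram. The heart of the proof is to show that, in a least-area diagram for a nearly isometric loop, almost all of this positive curvature is outweighed by negative curvature. That contradicts the Gauss--Bonnet theorem.

\section{Proof}

For each large integer $j$ we build a polyhedral sphere $L$ and a complex $Y$, and we prove that $Y$ is strongly shortcut once $j$ is large enough. Two small parameters will be chosen before $j$: first $\sigma$, then $\theta$. The letters $C$ and $c$ denote positive constants that may change from one occurrence to the next. They do not depend on $j$, $\sigma$ or $\theta$, nor on any loop or diagram. We write $o(1)$ for quantities that tend to $0$ as $j\to\infty$, uniformly in loops and diagrams.

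\subsection*{The sphere}
Let $Q=\Sym(3)$.

\begin{lem}\label{sphere}
There are a smooth Riemannian $2$-sphere $S$, a faithful orientation-preserving isometric action of $Q$ on $S$ with no global fixed point, and an $\varepsilon_0>0$ with the following property. Every $1$-Lipschitz map to $S$ from a circle of any length $\ell>0$ takes some antipodal pair to points at distance at most $(1-\varepsilon_0)\ell/2$.
\end{lem}

\begin{proof}
Glue two equilateral triangles of side $100$ along their boundaries, and let $Q$ be the group of orientation-preserving isometries. Smooth the three cone points $Q$-equivariantly, so that about each there are polar coordinates in which the metric on $\{\rho\le20\}$ is $d\rho^2+f(\rho)^2d\phi^2$, with $0<f'\le1$, and $f'=1/3$ for $\rho\geq1$. The curvature is then supported in three caps $\{\rho\le1\}$, each carrying $4\pi/3$.

Suppose $S$ contains an isometrically embedded circle. It is a simple closed geodesic, so it encloses curvature $2\pi$ and must meet a cap. As $f'>0$, the function $\rho$ is convex and non-constant along geodesics in $\{\rho\le20\}$, so the circle leaves this region. Follow it from the cap in both directions to the first points $a$ and $b$ with $\rho=10$. Both arcs between $a$ and $b$ have length at least $18$, whereas $d(a,b)\le\pi f(10)\le4\pi$. This is a contradiction.

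If there were no $\varepsilon_0$, then maps violating the conclusion for $\varepsilon_0\to0$ would have bounded lengths. They would subconverge to an isometrically embedded circle in $S$ or, after rescaling, in the Euclidean plane. Neither exists.
\end{proof}

By Nash's theorem \cite{Nas56}, $S$ has a smooth isometric embedding $F$ in a Euclidean space. Replacing $F$ by $x\mapsto 6^{-1/2}(F(qx))_{q\in Q}$, we may assume that $S\subset\R^n$ and that $Q$ acts by isometries of $\R^n$. Let $\pr$ be the nearest-point projection to $S$. It is smooth near $S$, and at distance $s$ from $S$ its differential has norm at most $1+Cs$.

The use of a conformal map in the next lemma follows Colin de Verdi\`ere and Marin \cite{CM90}. The curvature $\kappa(v)$ at a vertex of a polyhedral surface is $2\pi$ minus the total angle there.

\begin{lem}\label{mesh}
There is an integer $k$ such that, for all large $j$, some $Q$-invariant polyhedral sphere $L\subset\R^n$, isomorphic to the $kj$-fold regular subdivision of the icosahedron, has the following properties.
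\begin{enumerate}
\item\label{angles} Its triangles have angles in $[52\dg,73\dg]$ and side lengths in $[c/j,C/j]$.
\item\label{curv} $|\kappa(v)|\le C/j^2$ at every vertex $v$.
\item\label{close} $L$ lies within $o(1)$ of $S$, and $\pr\colon L\to S$ is a $(1+o(1))$-biLipschitz homeomorphism for the path metrics.
\item\label{fill} Every closed path of $m$ edges in $L$ bounds a disc diagram with at most $Cjm$ triangles.
\item\label{star} Every subset of $L$ of Euclidean diameter less than $c/j$ lies in the open star of a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the surface of the regular icosahedron. Its rotation group contains a copy of $\Sym(3)$, and all such subgroups of $\mathrm{PSL}_2(\mathbb C)$ are conjugate. So uniformisation gives a conformal homeomorphism $g\colon I\to S$ carrying this copy to $Q$. Subdivide each face of $I$ into $k^2$ equilateral triangles, map the vertices by $g$, and span Euclidean triangles in $\R^n$. Call the result $L_0$.

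In a flat coordinate $z$ centred at a vertex of $I$, the map $g$ is $z\mapsto z^{6/5}$ followed by a conformal diffeomorphism. Hence, as $k\to\infty$, each limiting shape of triangles of $L_0$ is either equilateral or spanned by the $6/5$-th powers of the vertices of a unit lattice triangle in the sector $0\le\arg z\le60\dg$. Put $\zeta=e^{i\pi/3}$. The triangle $(0,1,\zeta)$ yields angles $72\dg,54\dg,54\dg$, and $(1,\zeta,1+\zeta)$ yields angles between $55\dg$ and $63\dg$. Every other lattice triangle subtends less than $35\dg$ at $0$. The argument of the derivative of $z^{6/5}$ varies by less than $7\dg$ over such a triangle, so its angles change by less than $7\dg$.

Thus we may fix $k$ so large that the angles of $L_0$ lie in $(52.5\dg,72.5\dg)$, and that on each triangle of $L_0$ the differential of $\pr$ preserves orientation and changes angles by less than $0.1\dg$. Subdivide each triangle of $L_0$ into $j^2$ congruent triangles, map the vertices by $\pr$, and again span Euclidean triangles. This is $L$, and \ref{angles} holds for large $j$.

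Each triangle of $L$ is within $C/j^2$ of $S$ and makes an angle at most $C/j$ with the tangent planes at its vertices. So on each triangle $\pr$ preserves orientation and is $(1+o(1))$-biLipschitz. The five or six angles at a vertex sum to well under $4\pi$, so $\pr\colon L\to S$ is a local homeomorphism, and hence a homeomorphism. This proves \ref{close}. Orthogonal projection to the tangent plane at $v$ changes each angle at $v$ by at most $C/j^2$, which gives \ref{curv}.

For \ref{fill} it suffices to consider simple cycles. One of length $m\le cj$ lies in a disc of at most $Cm^2$ triangles, and any simple cycle bounds a disc of at most $20k^2j^2$ triangles. Finally, a set as in \ref{star} has diameter at most $Cc/j$ in the path metric of $L$. Pick a point of the set and a vertex at which this point has barycentric coordinate at least $1/3$. If $c$ is small, then by \ref{angles} the set lies in the open star of that vertex.
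\end{proof}

\subsection*{The complex}
The sphere $L$ is flag, so $G=BB_L$ is finitely presented and not of type $FP_3$. Dicks and Leary \cite{DL99} showed that $G$ is generated by the directed edges of $L$, subject to the relations $e\bar e=1$ for each directed edge $e$ with reverse $\bar e$, and $efg=e^{-1}f^{-1}g^{-1}=1$ for each directed triangle $(e,f,g)$. We metrise the presentation complex as follows. (Such metrics were studied by Crisp \cite{Cri02}.)

For a simplex $s$ of $L$, let $Z_s$ be the quotient of the span of its edge vectors by the lattice they generate. Glue the $Z_s$ along the maps induced by inclusions of faces. The resulting complex $Z$ has one vertex, a circle $Z_e$ for each edge $e$, and a flat torus $Z_t$ for each triangle $t$. Three circles cut $Z_t$ into a translate of $t$ and a translate of $-t$. So $\pi_1Z=G$. Let $Y$ be the universal cover of $Z$, with its path metric $d$.

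As $Y$ is simply connected, there is a map $\iota\colon Y\to\R^n$ whose differential on each cell is the inclusion of the relevant span in $\R^n$. It is $1$-Lipschitz. For a nonzero integer $r$, map $L$ to $Z$ by sending a point $y$ of a triangle $t$ to the class of $r(y-v)$ in $Z_t$, where $v$ is any vertex of $t$. We call a lift $\psi\colon L\to Y$ of this map a \emph{sphere of scale $r$}. Since $\iota\psi(y)-ry$ is constant,
\begin{equation}\label{calib}
|r|\,|y-y'|\ \le\ d(\psi y,\psi y')\ \le\ |r|\,d_L(y,y')\qquad\text{for all }y,y'\in L.
\end{equation}

The link $\Lambda$ of the vertex of $Z$ has a vertex for each directed edge $vw$ of $L$, which we denote by $w-v$. Each torus $Z_t$ contributes a \emph{hexagon} of length $2\pi$, whose six arcs are the angles of $t$ and $-t$. For a vertex $v$ of $L$, the angles at $v$ of the triangles $t\ni v$ form a cycle $\Lambda_v^+$ through the vertices $w-v$. The corresponding angles of the triangles $-t$ form a cycle $\Lambda_v^-$ through the vertices $v-w$.

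\begin{lem}\label{link}
An immersed cycle in $\Lambda$ with at most six arcs is a hexagon, or a union of halves of two different hexagons, or one of the cycles $\Lambda_v^\pm$.
\end{lem}

\begin{proof}
Suppose the cycle does not stay in one hexagon. Cut it into maximal runs that do. The corresponding triangles form a closed walk of length at most six in the dual graph of $L$. This graph has girth five, and its only cycles of length at most six are those encircling a vertex of $L$.

A run that enters and leaves its triangle by the same edge has a multiple of three arcs. If the walk backtracks, then by the girth it reduces to the trivial walk. It then backtracks twice, and the cycle is a union of two half-hexagons. Otherwise the walk encircles a vertex $v$, and there are five or six runs. So at most one run has two arcs and the others have one. Each run goes from some $\pm(w-v)$ to some $\pm(w'-v)$, and it preserves the sign if it has one arc and reverses it if it has two. As the cycle closes up, every run has one arc, and the cycle is $\Lambda_v^\pm$.
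\end{proof}

\subsection*{Nearly isometric loops}
Call a closed curve $\gamma$ in $Y$ of positive length \emph{$\sigma$-taut} if $d(a,b)\ge(1-\sigma)d_\gamma(a,b)$ for all $a,b\in\gamma$, where $d_\gamma$ is distance along $\gamma$.

\begin{lem}\label{shadow}
There is a $\sigma\in(0,1/2)$ such that, for large $j$, no $\sigma$-taut curve of length $\ell$ lies in the $\sigma\ell$-neighbourhood of a sphere $\psi(L)$ of any scale.
\end{lem}

\begin{proof}
Suppose $\gamma$ does, that $\psi$ has scale $r$, and that $\sigma\le1/10$. Then $(1-\sigma)\ell/2\le|r|\diam L+2\sigma\ell$, so $\ell\le C|r|$. Normalise $\iota$ so that $\iota\psi(y)=ry$. The curve $\eta=r^{-1}\iota\gamma$ lies within $\sigma\ell/|r|\le C\sigma$ of $L$. So if $\sigma$ is small, $\pr\circ\,\eta$ is defined and has speed at most $(1+C\sigma+o(1))/|r|$. By Lemma~\ref{sphere} there are antipodal points $a,b\in\gamma$ with
\[
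d_S(\pr\eta(a),\pr\eta(b))\le(1-\varepsilon_0)(1+C\sigma+o(1))\,\frac{\ell}{2|r|}.
\]
Choose $y_a,y_b\in L$ with $\psi y_a$ and $\psi y_b$ within $\sigma\ell$ of $a$ and $b$. Then $|\eta(a)-y_a|\le\sigma\ell/|r|$, so $d_S(\pr\eta(a),\pr y_a)\le2\sigma\ell/|r|$, and likewise for $b$. By Lemma~\ref{mesh}\ref{close} and \eqref{calib},
\[
d(a,b)\le|r|\,d_L(y_a,y_b)+2\sigma\ell\le(1-\varepsilon_0+C\sigma+o(1))\,\ell/2 .
\]
For small $\sigma$ and large $j$ this is less than $(1-\sigma)\ell/2$, a contradiction.
\end{proof}

Fix this $\sigma$. If a polygonal curve in $Y$ makes an angle $\alpha$ at a point, measured in the space of directions, then its \emph{bend} there is $\max\{0,\pi-\alpha\}$. The next lemma is in the spirit of the Circle Tightening Lemma of \cite{Hod24}, but it also controls bends. What matters is that $5.5<2\pi$.

\begin{lem}\label{loop}
If $Y$ is not strongly shortcut, then it contains a $\sigma$-taut closed polygonal curve $\gamma$, of length $\ell$ say, whose bends sum to at most $5.5$, and to at most $0.1$ along any arc of length at most $\ell/100$.
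\end{lem}

\begin{proof}
Fix a large even $N$ and let $\varepsilon>0$ be small in terms of $N$. There is a $1$-Lipschitz map from a circle of some length $\ell_0$ to $Y$ under which all antipodal pairs are at distance at least $(1-\varepsilon)\ell_0/2$. Let $y_i$, for $i\in\Z/N$, be the images of equally spaced points, and put $u=\ell_0/N$. Then $d(y_i,y_{i+p})$ is within $\varepsilon\ell_0/2$ of $pu$ for $0\le p\le N/2$. As $Y$ is proper, we can choose points $x_i$ minimising
\[
E=\sum_i d(x_i,x_{i+1})+\frac5N\sum_i\delta_i,\qquad\text{where }\delta_i=d(x_i,y_i).
\]
Taking $x_i=y_i$ shows that $E\le\ell_0$. For each $i$ the first sum is at least
\[
2d(x_i,x_{i+N/2})\ge(1-\varepsilon)\ell_0-2\delta_i-2\delta_{i+N/2}.
\]
Averaging over $i$ gives $E\ge(1-\varepsilon)\ell_0+\frac1N\sum\delta_i$, so $\sum\delta_i\le N\varepsilon\ell_0$. Thus $d(x_i,x_{i+p})/u$ is as close to $p$ as we please for $0\le p\le N/2$. Let $\gamma$ be a geodesic polygon with vertices $x_i$.

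Suppose $a$ and $b$ lie on the two sides meeting at $x_i$, at distances $s$ and $s'$ from $x_i$. Replacing $x_i$ by $a$ does not decrease $E$, so $d(a,b)\ge s+s'-5s/N$. Suppose instead that they lie on non-adjacent sides, so that $d_\gamma(a,b)\ge u/2$. Extend the shorter arc between them to a union of $p\le N/2+2$ sides, and compare with the distance between its ends. If $p\le N/2$, then $d_\gamma(a,b)-d(a,b)$ is an arbitrarily small multiple of $u$. If $p>N/2$, then this difference is at most $5u$, while $d_\gamma(a,b)\ge(N/2-3)u$. So $\gamma$ is $\sigma$-taut when $N$ is large.

Bends occur only at the $x_i$. If the bend at $x_i$ is $\beta>0$, then a shortest path in the space of directions spans a small flat sector of angle $\pi-\beta$ between the two sides. Moving $x_i$ a distance $s$ along its bisector changes $E$ by at most $-2s\sin(\beta/2)+5s/N+O(s^2)$. So $2\sin(\beta/2)\le5/N$, and $\beta\le5.5/N$ for large $N$. An arc of length $\ell/100$ contains at most $N/99+1$ of the $x_i$, and the lemma follows.
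\end{proof}

\subsection*{A least-area diagram}
Suppose, for a contradiction, that $Y$ is not strongly shortcut, and take $\gamma$ from Lemma~\ref{loop}. Subdivide $Y$ into a simplicial complex of Euclidean triangles, of finitely many shapes, that contains $\gamma$ in its $1$-skeleton. Let $D\to Y$ be a disc diagram for $\gamma$ of least Euclidean area. It is reduced, and as $\gamma$ is simple, $D$ is a topological disc. We identify $\partial D$ with $\gamma$.

Give $D$ the pulled-back piecewise flat metric. Let $\kappa(z)$ be $2\pi$ minus the angle at $z$ for interior points, and $\pi$ minus the angle for boundary points. Then $\sum_z\kappa(z)=2\pi$, and at a boundary point $\kappa$ is at most the bend of $\gamma$.

A $2$-cell of $D$ has \emph{type $t$} if it maps into $Z_t$. Let $\Gamma$ be the union of the edges of $D$ that separate cells of different types. Since $D$ is reduced, the circle of directions at an interior point immerses in the space of directions of $Y$. Away from the vertices of the unsubdivided complex $Y$, the latter is a circle of length $2\pi$ or consists of four arcs of length $\pi$ with common ends. So by Lemma~\ref{link}, and since $7\cdot52=364$, each interior point $z$ of $D$ is one of the following.
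\begin{itemize}
\item A \emph{plain point}: $\kappa(z)=0$ and $z\notin\Gamma$.
\item A \emph{seam point}: $\kappa(z)=0$ and $\Gamma$ is a straight line near $z$, separating two half-discs.
\item A \emph{node}: its circle of directions maps isomorphically to some $\Lambda^\pm_v$. We say it has \emph{type $v$} and \emph{sign $\pm$}. Here $|\kappa(z)|\le C/j^2$.
\item A \emph{saddle}: the angle at $z$ is at least $364\dg$. So $\kappa(z)<0$, and the angle is at most $100|\kappa(z)|$.
\end{itemize}
An \emph{obstacle} is a saddle or a point of $\partial D$.

At a node, $\Gamma$ cuts out five or six \emph{corners}, each of angle between $52\dg$ and $73\dg$. A \emph{ray} is a segment in $\Gamma$ that leaves a node and continues straight through seam points until it first meets a node or an obstacle. If it meets a node, it is a \emph{bar}. Consider a bar leaving a node of type $v$ and sign $+$ in the direction $w-v$. Each side of it keeps its type $t$ and stays on one side of the circle $Z_{vw}$ in $Z_t$. The returning direction $v-w$ lies on both $\Lambda_w^+$ and $\Lambda_v^-$, but only the former has a corner of type $t$ on the correct side. So the far end has type $w$ and sign $+$. The case of sign $-$ is the same. Thus every bar represents a vector $r(w-v)$, where $v$ and $w$ are the types of its ends and $r$ is an integer with their common sign. We call $r$ its \emph{scale}.

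\begin{lem}\label{corner}
Every corner of type $t$ extends to an isometric immersion in $D$ of a triangle $\Delta$ similar to $t$, with its apex at the corner, such that interior points of $\Delta$ are plain, the two open legs consist of seam points, and either $\Delta$ is bounded by three bars or its closed base contains an obstacle.
\end{lem}

\begin{proof}
Let $\Delta$ be the largest such triangle whose interior is plain and whose open legs consist of seam points. It exists because rays have finite length. Suppose its base contains no obstacle. An interior point of the base has a straight angle free of $\Gamma$, so it is plain, or is a seam point whose seam runs along the base. Hence the open base is entirely plain or consists entirely of seam points.

In the first case neither end of the base is a node, since the leg would then be a bar and the next ray from that node would run along the base. So both ends are seam points and $\Delta$ can be enlarged, a contradiction. In the second case $\Gamma$ has an acute angle at each end of the base. So both ends are nodes and $\Delta$ is bounded by three bars.
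\end{proof}

A triangle $\Delta$ bounded by three bars is a \emph{tile}. It is embedded, and its bars have the same scale. For each corner that does not belong to a tile, choose an obstacle on the base of its triangle $\Delta$. The straight segment in $\Delta$ from the apex to this obstacle is the \emph{tether} of the corner. A tether is either a ray or is plain apart from its ends. So it does not cross any bar.

\begin{lem}\label{tethers}
\leavevmode
\begin{enumerate}
\item\label{nocross} Tethers are embedded, and two of them either coincide or meet only at their ends.
\item\label{overlap} The interiors of the triangles $\Delta$ cover each point of $D$ at most $12$ times.
\item\label{few} At most $C|\kappa(z)|$ corners have tethers ending at a given saddle $z$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{nocross} For tethers that are rays this is clear. So suppose a tether $a$ passes through an interior point of the triangle $\Delta$ of some corner. Follow $a$ in both directions until it reaches $\partial\Delta$, which it must do since its ends are not plain. As $a$ contains no seam point, each of the two points reached is the apex or lies on the base. They cannot both lie on the base. So one is the apex, which must be the initial point of $a$. Hence $a$ is the tether of that corner, and we have been following its initial segment.

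\ref{overlap} From an interior point $z$ of $\Delta$, move parallel to one leg towards the other. The first point of $\Gamma$ encountered is on that other leg. So $\Delta$ is determined by one of six directions at $z$, together with one of the two ends of the ray that is found.

\ref{few} The triangle of each such corner occupies an angle of at least $52\dg$ at $z$. Now apply \ref{overlap} and the bound on the angle at a saddle.
\end{proof}

\subsection*{Paying for positive curvature}
A \emph{patch} $P$ is a maximal union of tiles that is connected through shared bars. All its bars have one scale $r$. Sending each tile to its type defines a simplicial map $P\to L$, and the map $P\to Y$ is this map followed by a sphere $\psi$ of scale $r$. Filling in the components of $D\smallsetminus P$ that miss $\partial D$ gives a closed disc $U$ in the interior of $D$, bounded by a simple cycle of bars of $P$. Let $m(P)$ be the number of these bars.

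Each bar of $\partial U$ is adjacent to two corners outside $U$, one at each end. These are the \emph{outer corners} of $P$, and they do not belong to tiles. If such a corner has type $t$, then its triangle $\Delta$ has a leg along a bar of scale $r$, so $\Delta$ maps into $\psi(t)$. In particular its tether has length at most $C|r|/j$ and ends in $\psi(t)$.

A node that lies in no tile is \emph{lone}. We regard all of its corners as outer, and set $m=1$ for it. A \emph{block} is a patch or a lone node, and its tethers are those of its outer corners. Every node lies in at least one block and at most three, and every corner is outer for at most two blocks. The \emph{weight} $w(B)$ of a block is the sum of $|\kappa|$ over its nodes.

\begin{lem}\label{weight}
Every block satisfies $w(B)\le Cm(B)/j$.
\end{lem}

\begin{proof}
This is clear for lone nodes. For a patch $P$, the curve $\partial U$ maps to the image under $\psi$ of a closed path of $m(P)$ edges in $L$. By Lemma~\ref{mesh}\ref{fill}, that image has a filling of area at most $Cjm(P)\,r^2/j^2$. As $D$ has least area, the same bound holds for the area of $U$. Each tile has area at least $cr^2/j^2$, so $P$ has at most $Cjm(P)$ nodes. Each of them has $|\kappa|\le C/j^2$.
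\end{proof}

Let $\theta>0$ be small; the next two claims specify how small, in terms of $\sigma$ only. Call a block $B$ \emph{paid} if at least $\theta m(B)$ of its outer corners have tethers ending at saddles. Let each paid block divide its weight equally among those corners, and let each corner pass what it receives to the saddle at the end of its tether. By Lemma~\ref{weight}, a corner handles at most $C/(\theta j)$. So by Lemma~\ref{tethers}\ref{few}, for large $j$,
\begin{equation}\label{pay}
\text{each saddle $z$ receives at most $|\kappa(z)|/2$.}
\end{equation}

It remains to control the unpaid blocks. We will show that each is small and that there are boundedly many of them.

Let $P$ be an unpaid patch of scale $r$, and put $m=m(P)$ and $h=|r|/j$. Call a bar of $\partial U$ \emph{clean} if the tethers of both its outer corners end on $\gamma$. Fewer than $2\theta m$ bars are not clean. Choose one of the two tethers for each clean bar, and list their endpoints $x_1,x_2,\dots$ cyclically, in the order of the bars. By Lemma~\ref{tethers}\ref{nocross} these points occur in the same cyclic order on $\gamma$, possibly with repetitions.

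\begin{claim}\label{spread}
If $\theta\le1/2000$, then $\sum_i d(x_i,x_{i+1})\ge cmh$.
\end{claim}

\begin{proof}
For a node $q$ on $\partial U$, let $\omega(q)$ be the angle at $q$ outside $U$, and put $\beta(q)=\omega(q)-\pi$. At least one corner at $q$ is inside $U$, so $\beta(q)\le129\dg$. Gauss--Bonnet for $U$ gives $\sum_q\beta(q)=2\pi-\sum_{z\in U}\kappa(z)$. A node of $U$ that is not in $P$ belongs to another block contained in $U$. The tethers of that block cannot leave $U$, so they all end at saddles in $U$, and the block is paid. By \eqref{pay} and Lemma~\ref{weight},
\begin{equation}\label{turning}
\sum_q\beta(q)\ \ge\ -w(P)\ \ge\ -Cm/j .
\end{equation}

A \emph{window} is a sequence of $21$ consecutive bars of $\partial U$, wrapping around if necessary. There are $m$ windows. The \emph{sum} of a window is the sum of $\beta$ over the $20$ nodes between its bars, and is at most $2580\dg$. Each bar has a type $t\subset L$ on its outer side. Call a window \emph{coiled} if its $21$ outer types have a common vertex $v$.

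Consider one of the $20$ nodes of a coiled window, and suppose it has type $w\ne v$. The first and last corners outside $U$ there are of types containing the edge $vw$. Since at least one corner is inside $U$, there are just one or two corners outside. If there are two, then $\beta\le-34\dg$ and neither neighbouring node on $\partial U$ has type $v$. If there is one, then $\beta\le-107\dg$ and exactly one neighbouring node has type $v$. So the nodes of type $v$, other than the first and last of the $20$, are the middle terms of disjoint triples, each contributing at most $129\dg-2\cdot107\dg<-3\cdot28\dg$. The sum of a coiled window is therefore at most $-20\cdot28\dg+2(129\dg+28\dg)=-246\dg$.

By \eqref{turning}, the average sum of a window is at least $-o(1)$. Since $246/(246+2580)>1/20$, at least $m/20$ windows are not coiled. At most $42\theta m\le m/40$ windows contain a bar that is not clean. So at least $m/40$ windows are uncoiled and consist of clean bars. In such a window the $21$ chosen endpoints are images under $\psi$ of points in its outer types. By Lemma~\ref{mesh}\ref{star} and \eqref{calib}, two of them are at distance at least $ch$. So the $20$ corresponding terms $d(x_i,x_{i+1})$ add up to at least $ch$. Each term is used at most $20$ times, and the claim follows.
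\end{proof}

\begin{claim}\label{small}
If $\theta$ is small enough, then every unpaid patch has $m\le1/\theta$.
\end{claim}

\begin{proof}
Suppose $\theta m>1$. The points $x_i$ cut $\gamma$ into arcs, which we call gaps. The ends of a gap are joined by a path along two tethers and at most $2\theta m+2$ bars, so they are at distance at most $C\theta mh$. As $\gamma$ is $\sigma$-taut, either the gap or its complement has length at most $C\theta mh$.

If the complement of some gap is that short, then $\sum_id(x_i,x_{i+1})\le C\theta mh$. For small $\theta$ this contradicts Claim~\ref{spread}. So every gap has length at most $C\theta mh$, while $\ell\ge cmh$ by Claim~\ref{spread}. Since the $x_i$ lie in $\psi(L)$, the curve $\gamma$ lies within $C\theta\ell$ of $\psi(L)$. If $C\theta<\sigma$, this contradicts Lemma~\ref{shadow}.
\end{proof}

Fix such a $\theta$. Every unpaid block now has $\theta m\le1$. So all of its tethers end on $\gamma$, and its weight is at most $\delta:=C/(\theta j)$, which is $o(1)$.

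\begin{claim}\label{deep}
The tethers of an unpaid block do not all end in an arc of $\gamma$ of length at most $\ell/100$.
\end{claim}

\begin{proof}
Call an unpaid block $B$ \emph{shallow} if they do. The complementary long arc then lies between two consecutive tethers of $B$. We define a path, the \emph{chord} of $B$, that cuts off a region $R(B)$ containing the long arc. If $B$ is a lone node, the chord consists of those two tethers, which meet at an angle at most $146\dg$ in $R(B)$.

If $B$ is a patch, let $q_1,q_2,\dots$ be the nodes of $\partial U$ in order. Let $a_i$ and $b_i$ be the tethers of the outer corners of the bar $q_{i-1}q_i$ at $q_{i-1}$ and $q_i$, respectively. For some $i$, the long arc lies between two consecutive members of $a_i,b_i,a_{i+1},b_{i+1}$. The chord consists of $a_i$, the two bars at $q_i$, and $b_{i+1}$. The angles of $R(B)$ at $q_{i-1}$, $q_i$ and $q_{i+1}$ are at most $73\dg$, $309\dg$ and $73\dg$.

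In either case, the chord has at most three nodes and is straight elsewhere, and the exterior angles of $R(B)$ at these nodes total at least $34\dg$. We take $R(B)$ to exclude the chord, and put $K=D\smallsetminus R(B)$. Then $B\subset K$, and $K\cap\gamma$ has length at most $\ell/100$.

Let $X$ be the set of endpoints of the chord; it has one or two elements. The exterior angles of $R(B)$ at $X$ total at least $\sum_{z\in X}\kappa(z)$. So Gauss--Bonnet for $R(B)$ gives $\sum_{z\in R(B)\cup X}\kappa(z)\le2\pi-34\dg$, and hence $\sum_{z\in K\smallsetminus X}\kappa(z)\ge34\dg$. By Lemma~\ref{loop}, boundary points contribute at most $0.1<6\dg$ to this. Therefore
\begin{equation}\label{pocket}
\sum_{\text{nodes in }K}|\kappa|\ -\sum_{\text{saddles in }K}|\kappa|\ \ge\ 28\dg .
\end{equation}

Every node in $K$ belongs to a block contained in $K$. Indeed, the nodes of the chord belong to $B$, and no patch crosses the chord, because the chord enters no tile and contains no bar shared by two tiles. A tether from a node in $K$ stays in $K$ unless it starts at one of the at most $18$ corners on the chord. So all but $o(1)$ of the weight of the paid blocks in $K$ is passed to saddles in $K$. By \eqref{pay} and \eqref{pocket}, the unpaid blocks in $K$ have total weight at least $27\dg$. For large $j$ there are thus more than nine of them, and one of them, $B'$, contains no node of the chord.

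The tethers of $B'$ stay in $K$, so $B'$ is shallow. The connected set $R(B)$ misses $B'$ and its tethers and contains the long arc, so $R(B)\subset R(B')$. The inclusion is strict, since the nodes on the chord of $B'$ are interior to $K$ and lie in the closure of $R(B')$. This cannot go on for ever, as there are finitely many blocks. So none is shallow.
\end{proof}

Let $M$ be the number of unpaid blocks, and let $\Omega^-$ be the sum of $|\kappa|$ over all points of $D$ with $\kappa<0$.

\begin{claim}\label{count}
$M\le C_\theta(1+\Omega^-)$, where $C_\theta$ does not depend on $j$, $\gamma$ or $D$.
\end{claim}

\begin{proof}
We use a tube estimate of the kind introduced by Fiala \cite{Fia41}:
\begin{equation}\label{tube}
\operatorname{Area}\{z\in D: d_D(z,\partial D)\le\rho\}\ \le\ \ell\rho+\Omega^-\rho^2/2 .
\end{equation}
To prove it, follow a shortest path from $z$ to $\partial D$ until it first meets $\partial D$ or a point of nonzero curvature. This point $y$ has $\kappa(y)\le0$, since shortest paths neither pass through nor end at points with $\kappa>0$. If $\kappa(y)=0$, then the segment $zy$ is perpendicular to $\partial D$, and such points $z$ account for area at most $\ell\rho$. If $y\in\partial D$ and $\kappa(y)<0$, then $zy$ makes an angle at least $\pi/2$ with both boundary edges at $y$. If $y$ is interior, then $zy$ makes an angle at least $\pi$, on both sides, with a fixed shortest path from $y$ to $\partial D$. In these last two cases the direction of $zy$ at $y$ is confined to an angle $|\kappa(y)|$, which accounts for area at most $|\kappa(y)|\rho^2/2$. This proves \eqref{tube}.

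By Claim~\ref{deep} and tautness, each unpaid block has two tethers whose ends are at distance more than $\ell/400$ in $Y$. For a lone node, some tether is thus longer than $\ell/800$. Shrinking its triangle $\Delta$ towards the end of the tether gives a triangle of area at least $c\ell^2$ within $\ell$ of $\partial D$. For a patch, the ends of any two tethers are within $Cmh\le Ch/\theta$ of each other, so $h\ge c\theta\ell$. Also $h\le C\ell$ by Claim~\ref{spread}. So a tile that has a side on $\partial U$ has area at least $c\theta^2\ell^2$ and lies within $C\ell$ of $\partial D$.

By Lemma~\ref{tethers}\ref{overlap}, the $M$ triangles so obtained cover almost every point at most $12$ times. Now apply \eqref{tube} with $\rho=C\ell$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $W$ be the sum of $|\kappa|$ over all nodes. Let $\Omega$ be its sum over all saddles and all boundary points with $\kappa<0$. By \eqref{pay}, $W\le\Omega/2+M\delta$. So Gauss--Bonnet and Lemma~\ref{loop} give
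\begin{equation}\label{final}
2\pi\ \le\ 5.5+W-\Omega\ \le\ 5.5+M\delta-\Omega/2 .
\end{equation}
Hence $\Omega\le2M\delta$, and $\Omega^-\le\Omega+W\le4M\delta$. Claim~\ref{count} now gives $M\le C_\theta(1+4M\delta)$. Since $\delta=o(1)$, we get $M\le2C_\theta$ for large $j$. But then $M\delta=o(1)$, which contradicts \eqref{final}.

All the conditions imposed on $j$ were independent of $\gamma$ and $D$. So $Y$ is strongly shortcut for every sufficiently large $j$. As $G$ acts properly and cocompactly on $Y$, it has a strongly shortcut Cayley graph by \cite[Theorem~C]{Hod24}. This proves Theorem~\ref{main}.

\subsection*{The corollaries}
Let $\widetilde X$ be the universal cover of the Salvetti complex of $A_L$. It is a $3$-dimensional $\CAT(0)$ cube complex, and the map $A_L\to\Z$ extends to a height function on it that is affine on cubes. The level set $X_0$ at height $0$ is connected, and $G$ acts properly and cocompactly on it \cite{BB97}. We give $X_0$ its path metric. The link of a vertex of $\widetilde X$ has two vertices $v^{\pm}$ for each vertex $v$ of $L$, and forgetting signs maps it simplicially to $L$.

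\begin{proof}[Proof of Corollary~\ref{cones}]
The first two assertions hold for all strongly shortcut Cayley graphs \cite{Pap96,Hod24}. For the third, it suffices to consider the asymptotic cones of $X_0$.

Fix a vertex $v$ of $L$. For an integer $r\geq1$, consider the vertex $o=v^{-r}$ of $\widetilde X$. The orthants at $o$ spanned by positive powers of commuting generators meet $X_0$ in a copy of $L$ that contains the identity. This defines a map $s_r\colon L\to X_0$. Taking the direction at $o$ of the geodesic to a point, and then forgetting signs, defines a map $p_r\colon X_0\to L$. The logarithm map at $o$ is $1$-Lipschitz and $X_0$ is at distance at least $r/\sqrt3$ from $o$. So for some $A$ independent of $r$, the map $s_r$ is $Ar$-Lipschitz and $p_r$ is $(A/r)$-Lipschitz. The composition $p_rs_r$ is a homeomorphism of $L$ that does not depend on $r$.

Given an asymptotic cone, let $r$ run through the integer parts of its scaling constants. The ultralimits of $s_r$ and $p_r$ are continuous maps from $L$ to the cone and back, and their composition is a homeomorphism. So the first map is an essential $2$-sphere.
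\end{proof}

\begin{proof}[Proof of Corollary~\ref{torsion}]
The group $Q$ acts isometrically on $L$, and so on $Z$, fixing its vertex. Therefore $G\rtimes Q$ acts properly and cocompactly on $Y$ and is strongly shortcut.

The rest is the argument of \cite{LN03}. The group $G\rtimes Q$ is normal in $A_L\rtimes Q$ and acts on $\widetilde X$ preserving heights. Since $Q$ fixes no point of $L$, it leaves no simplex of $L$ invariant. So it fixes no point in the link of the identity vertex, and by convexity that vertex is its only fixed point in $\widetilde X$. For a vertex $v$ of $L$ and $i\in\Z$, the subgroup $v^iQv^{-i}$ of $G\rtimes Q$ thus has a unique fixed point, at height $i$. No two of these subgroups are conjugate in $G\rtimes Q$.
\end{proof}

\end{document}
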